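\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}

\title[Metrizability and $u$-equivalence]
{Metrizability and Uniformly Continuous Images of Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_p(X)$ be the space of continuous real functions on $X$ with the
pointwise topology. We show that a first countable Tychonoff space $Y$
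is metrizable whenever $C_p(Y)$ is a uniformly continuous image of
$C_p(X)$ for some metrizable $X$. In particular, among first countable
spaces metrizability is preserved by $l$-equivalence, which solves a
problem of Arhangel'skii, and even by $u$-equivalence. It is not
preserved by $t$-equivalence, but we show that every $k$-space which is
$t$-equivalent to a metrizable space is a paracompact $\sigma$-space.
\end{abstract}

\maketitle

\section{Introduction}

By a space we mean a Tychonoff space. The set $C(X)$ of continuous real
functions on $X$ is denoted by $C_p(X)$ when it carries the topology of
pointwise convergence, and by $C_k(X)$ when it carries the compact-open
topology. Both are locally convex spaces and have the corresponding
uniformities. Two spaces $X$ and $Y$ are $l$-equivalent, $u$-equivalent
or $t$-equivalent if $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic,
uniformly homeomorphic or homeomorphic, respectively.

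Metrizability is not preserved by $l$-equivalence: the sequential fan
is $l$-equivalent to a countable sum of convergent sequences. The fan,
however, is not first countable. In \emph{Open Problems in Topology},
Arhangel'skii asked whether this is the only way in which metrizability
can be lost \cite[Problem~20]{Arh90}.

\begin{question}\label{q:Arh}
Let $Y$ be a first countable space which is $l$-equivalent to a
metrizable space $X$. Is $Y$ metrizable?
\end{question}

For separable $X$, a positive answer follows by combining
Arhangel'skii's work on linear homeomorphisms \cite{Arh82} with
Michael's theory of $\aleph_0$-spaces \cite{Mic}. Baars, de Groot and
Pelant \cite{BGP} showed that $l$-equivalence preserves complete
metrizability when both spaces are assumed to be metrizable. Valov
\cite{Val} then answered Question~\ref{q:Arh} for completely metrizable
$X$, and K\k{a}kol, L\'opez-Pellicer and Okunev \cite{KLO} gave another
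approach to that case. Uniformly continuous surjections defined on
$C_p(X)$ for metrizable $X$ were studied recently in \cite{ELV}, in
connection with dimension and scatteredness. To our knowledge,
Question~\ref{q:Arh} has remained open for general metrizable $X$.

We answer it without any separability or completeness assumption.
Moreover, the map between the function spaces need not be linear or
injective. First countability can be relaxed to the $wq$-property used
in \cite{Val} (Definition~\ref{def:wq}), which holds in all $q$-spaces
and all locally pseudocompact spaces.

\begin{theorem}\label{thm:uniform}
Let $X$ be a metrizable space, and suppose that there is a uniformly
continuous surjection $T:C_k(X)\to C_p(Y)$. Then
\[
 Y\text{ is metrizable}
 \quad\Longleftrightarrow\quad
 Y\text{ is first countable}
 \quad\Longleftrightarrow\quad
 Y\text{ is a $wq$-space}.
\]
\end{theorem}

The identity $C_k(Z)\to C_p(Z)$ is uniformly continuous for every $Z$.
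Hence the theorem covers uniformly continuous surjections
$C_p(X)\to C_p(Y)$ and $C_k(X)\to C_k(Y)$ as well.

Uniform continuity cannot be weakened to continuity, even for
homeomorphisms of $C_p$-spaces (Example~\ref{ex:t}). The following
statement survives. Recall that a \emph{$\sigma$-space} is a space with
a $\sigma$-locally finite network.

\begin{theorem}\label{thm:continuous}
Let $X$ be a metrizable space, and suppose that there is a continuous
surjection $T:C_k(X)\to C_p(Y)$. If $Y$ is a $k$-space or a $wq$-space,
then $Y$ is a paracompact $\sigma$-space. If $Y$ is a Moore space or a
$p$-space, then $Y$ is metrizable.
\end{theorem}

The proof has two parts. First, we evaluate $T$ at random functions
built from partitions of unity on $X$. This produces locally finite
open families in $Y$ and proves Theorem~\ref{thm:continuous}. Product
measures were used to separate sets in first countable spaces by Nyikos
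\cite{Nyi}. Second, we consider the closed sets $A\subseteq X$ such
that a bound for $f$ on $A$ forces a bound for $(Tf)(y)$. This is a
variant of Gul'ko's notion of support for uniformly continuous maps
\cite{Gul}. We study it by a gliding hump argument, of the kind used for
linear maps in \cite{Arh82}, and by counting minimal finite families,
as in Mi\v{s}\v{c}enko's lemma and in \cite{BM}. Together the two parts
yield a $\sigma$-locally finite base of $Y$.

\section{Notation and auxiliary facts}\label{sec:preliminaries}

For $f\in C(X)$ and $A\subseteq X$, put
$\|f\|_A=\sup\{|f(x)|:x\in A\}$, with $\|f\|_\varnothing=0$. A set
$B\subseteq Y$ is \emph{functionally bounded} in $Y$ if every member of
$C(Y)$ is bounded on $B$. Continuous maps preserve functional
boundedness. An indexed family is locally finite if every point has a
neighbourhood which meets its members for only finitely many indices.

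The next proposition lists the classical results that we need.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item If $Q$ is compact, then the closure of every functionally bounded
subset of $C_p(Q)$ is compact and Fr\'echet--Urysohn.
\item A space is paracompact if every open cover of it has a
$\sigma$-locally finite open refinement.
\item A space is metrizable if and only if it has a $\sigma$-locally
finite base.
\item Paracompact Moore spaces are metrizable, and so are paracompact
$p$-spaces with a $G_\delta$-diagonal.
\item All spaces $C_p(Z)$, where $Z$ is countable and non-discrete and
$C_p(Z)$ is an absolute $F_{\sigma\delta}$-set, are homeomorphic to one
another.
\end{enumerate}
\end{proposition}

\begin{proof}
Item~(1) combines the Asanov--Velichko form of Grothendieck's theorem
with the Fr\'echet--Urysohn property of Eberlein compacta; see
\cite[Sections~III.3 and III.4]{Arh92}. Items~(2) and~(3) are the
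theorems of Michael and of Nagata and Smirnov
\cite[Theorems~5.1.11 and 4.4.7]{Eng}. For~(4), see
\cite[Theorem~5.4.1]{Eng} and \cite[Section~3]{Gru}. Item~(5), which is
needed only in Example~\ref{ex:t}, is the main result of \cite{DMM}.
\end{proof}

\begin{definition}\label{def:wq}
A space $Y$ is a \emph{$wq$-space} if every point has a sequence
$(U_n)_{n\in\omega}$ of open neighbourhoods such that
$\{y_n:n\in\omega\}$ is functionally bounded whenever $y_n\in U_n$ for
all $n$. It is a \emph{$b_f$-space} if a function $\varphi:Y\to\R$ is
continuous provided that, on each functionally bounded set, $\varphi$
agrees with some member of $C(Y)$.
\end{definition}

Clearly, first countable spaces are $wq$-spaces and $k$-spaces are
$b_f$-spaces. We include proofs of two elementary facts.

\begin{lemma}\label{lem:large}
Let $(W_n)_{n\in\omega}$ be a locally finite sequence of open subsets
of $Y$, and let $y_n\in W_n$ and $a_n\in\R$. Then some
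$\varphi\in C(Y)$ satisfies $\varphi(y_n)>a_n$ for all $n$.
\end{lemma}

\begin{proof}
Take $\varphi=\sum_n\varphi_n$, where $\varphi_n\ge0$ is continuous,
vanishes outside $W_n$ and satisfies $\varphi_n(y_n)>a_n$.
\end{proof}

\begin{lemma}\label{lem:wq}
Every $wq$-space is a $b_f$-space. A $wq$-space whose points are
$G_\delta$-sets is first countable.
\end{lemma}

\begin{proof}
Fix a point $y$ and neighbourhoods $U_n$ as in
Definition~\ref{def:wq}. They may be shrunk freely, and we always
arrange that $\overline{U_{n+1}}\subseteq U_n$. The set
$B=\bigcap_nU_n$ is functionally bounded. We claim that
\begin{equation}\label{eq:wq}
 \text{every closed set $D$ with $B\subseteq\Int D$ contains some $U_n$.}
\end{equation}
Otherwise the open sets $U_n\setminus D$ are non-empty and decreasing,
and their closures have empty intersection. They therefore form a
locally finite sequence, and Lemma~\ref{lem:large} contradicts the
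choice of $(U_n)$.

If $\{y\}$ is a $G_\delta$-set, we may assume that $B=\{y\}$. Then
$(U_n)$ is a base at $y$, by \eqref{eq:wq} and regularity. This proves
the second assertion.

For the first, let $\varphi:Y\to\R$ agree with a member of $C(Y)$ on
each functionally bounded set, and let $\varepsilon>0$. Since
$\varphi|_B$ is continuous, after shrinking the sets $U_n$ we may assume
that $|\varphi-\varphi(y)|<\varepsilon$ on $B$. Suppose that every
$U_n$ contains a point $y_n$ with
$|\varphi(y_n)-\varphi(y)|>\varepsilon$. Choose $\psi\in C(Y)$ which
agrees with $\varphi$ on the functionally bounded set
$B\cup\{y_n:n\in\omega\}$. Then
$D=\{z:|\psi(z)-\varphi(y)|\le\varepsilon\}$ violates \eqref{eq:wq}.
Hence $|\varphi-\varphi(y)|\le\varepsilon$ on some $U_n$, and $\varphi$
is continuous at $y$.
\end{proof}

\section{An affirmative answer to Question~\ref{q:Arh}}\label{sec:main}

In this section $(X,d)$ is a metric space and $T:C_k(X)\to C_p(Y)$ is a
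continuous surjection. We may assume that $X$ and $Y$ are non-empty.
Each $y\in Y$ determines a continuous, in general non-linear, function
\[
 \hat y:C_k(X)\longrightarrow\R,\qquad \hat y(f)=(Tf)(y).
\]

For every $n\in\omega$, fix a partition of unity
$\{h_\gamma:\gamma\in\Gamma_n\}$ on $X$ such that the sets
\[
 V_\gamma=\{x\in X:h_\gamma(x)>0\}\qquad(\gamma\in\Gamma_n)
\]
form a locally finite family of non-empty sets of diameter at most
$2^{-n}$. The index sets $\Gamma_n$ are taken pairwise disjoint. Put
\[
 \Gamma=\bigcup_{n\in\omega}\Gamma_n,\qquad
 \Lambda_m=\bigcup_{n\le m}\Gamma_n,\qquad
 \Gamma_n(K)=\{\gamma\in\Gamma_n:V_\gamma\cap K\ne\varnothing\}.
\]
A compact set $K\subseteq X$ meets $\overline{V_\gamma}$ for only
finitely many $\gamma\in\Gamma_n$. In particular, $\Gamma_n(K)$ is
finite, and $\sum_{\gamma\in\Gamma_n(K)}h_\gamma=1$ on $K$.

\begin{lemma}\label{lem:dense}
Let $f\in C(X)$, let $K\subseteq X$ be compact, and let $\delta>0$.
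Then there is $n$ such that $\diam f(V_\gamma)<\delta$ for all
$\gamma\in\Gamma_n(K)$. Moreover, the linear spans of
$\{h_\gamma:\gamma\in\Gamma\}$ and of
$\{h_\gamma h_\eta:\gamma,\eta\in\Gamma\}$ are dense in $C_k(X)$.
\end{lemma}

\begin{proof}
By compactness, there is $n$ such that $|f(x)-f(x')|<\delta/3$ whenever
$x\in K$, $x'\in X$ and $d(x,x')\le2^{-n}$. This $n$ is as required. If
$x_\gamma\in V_\gamma$, then
$\sum_{\gamma\in\Gamma_n(K)}f(x_\gamma)h_\gamma$ differs from $f$ by at
most $\delta$ on $K$, so the first span is dense. The second is dense
because $f=f\cdot1$ and multiplication is continuous in $C_k(X)$.
\end{proof}

For $m\ge1$, let
\[
 Q_m=[-m,m]^{\Lambda_m\times\Lambda_m},
\]
and let $\lambda_m$ be the product of the normalized Lebesgue measures
on the factors. By the Stone--Weierstrass theorem, every $u\in C(Q_m)$
is a uniform limit of continuous functions depending on finitely many
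coordinates. In particular, $u$ is measurable for the product
$\sigma$-algebra. Non-empty basic open sets have positive measure, so
$\|u\|_1=\int|u|\,d\lambda_m$ is a norm on $C(Q_m)$.

For $\xi\in Q_m$ and $y\in Y$, put
\[
 f_\xi=\sum_{\gamma,\eta\in\Lambda_m}\xi_{\gamma,\eta}\,h_\gamma h_\eta,
 \qquad
 u_m(y)(\xi)=\arctan\hat y(f_\xi).
\]
The sum is locally finite, so $f_\xi\in C(X)$. The restriction of
$f_\xi$ to a given compact set involves only finitely many coordinates
of $\xi$, so the map $\xi\mapsto f_\xi$ is continuous from $Q_m$ to
$C_k(X)$. Thus $u_m(y)\in C(Q_m)$. Since each $Tf_\xi$ is continuous on
$Y$, the map $u_m:Y\to C_p(Q_m)$ is continuous.

\begin{lemma}\label{lem:metric}
Let $Y$ be a $b_f$-space. Then every map
$u_m:Y\to(C(Q_m),\|\cdot\|_1)$ is continuous, and
\[
 \rho(y,z)=\sum_{m\ge1}2^{-m}\|u_m(y)-u_m(z)\|_1
\]
is a continuous metric on $Y$.
\end{lemma}

\begin{proof}
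Fix $m$ and $v\in C(Q_m)$. Let $B\subseteq Y$ be functionally bounded,
and let $L$ be the closure of $u_m(B)$ in $C_p(Q_m)$. By
Proposition~\ref{prop:known}(1), $L$ is compact and
Fr\'echet--Urysohn. All members of $L$ are bounded by $\pi/2$ in
absolute value. By the dominated convergence theorem, the function
$w\mapsto\|w-v\|_1$ is sequentially continuous on $L$, and hence
continuous on $L$. As $L$ is compact, this function extends
continuously from $L$ to $C_p(Q_m)$. Composing the extension with
$u_m$, we see that $y\mapsto\|u_m(y)-v\|_1$ agrees on $B$ with a member
of $C(Y)$. Since $Y$ is a $b_f$-space, $y\mapsto\|u_m(y)-v\|_1$ is
continuous. This holds for every $v$, which proves the first assertion.

The series for $\rho$ converges uniformly, so $\rho$ is a continuous
pseudometric. Suppose that $\rho(y,z)=0$. Then $\hat y$ and $\hat z$
agree at every $f_\xi$, and these functions form a dense subset of
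$C_k(X)$ by Lemma~\ref{lem:dense}. Hence $\hat y=\hat z$. Since $T$ is
onto and $C(Y)$ separates points, $y=z$.
\end{proof}

For $\gamma\in\Gamma$, define
\[
 D_\gamma=\{y\in Y:\hat y(f+h_\gamma g)\ne\hat y(f)
 \text{ for some }f,g\in C(X)\}.
\]

\begin{lemma}\label{lem:influence}
Let $Y$ be a $b_f$-space. There are open sets
$O_{\gamma,m,k}\subseteq Y$, where $m,k\ge1$ and $\gamma\in\Lambda_m$,
with the following properties.
\begin{enumerate}
\item For fixed $m$ and $k$, the family
$(O_{\gamma,m,k})_{\gamma\in\Lambda_m}$ is locally finite.
\item If $y\in D_\gamma$, then there are $m,k\ge1$ such that
$\gamma\in\Lambda_m$ and $y\in O_{\gamma,m,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in C(Q_m)$ and $\gamma\in\Lambda_m$, let $E_\gamma u\in C(Q_m)$
be obtained by integrating $u$ over the coordinates in
$\{\gamma\}\times\Lambda_m$. The function $E_\gamma u$ does not depend
on these coordinates, and $\|E_\gamma u\|_1\le\|u\|_1$ by Fubini's
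theorem. Thus $p_\gamma(u)=\|u-E_\gamma u\|_1$ is a seminorm on
$C(Q_m)$ with $p_\gamma(u)\le2\|u\|_1$. Put
\[
 O_{\gamma,m,k}=\{y\in Y:p_\gamma(u_m(y))>1/k\}.
\]
These sets are open by Lemma~\ref{lem:metric}.

(1) Given $y\in Y$, choose $v\in C(Q_m)$ which depends on finitely many
coordinates and satisfies $\|u_m(y)-v\|_1<1/(2k)$. Then
\[
 W=\{z\in Y:\|u_m(z)-v\|_1<1/(2k)\}
\]
is a neighbourhood of $y$. We have $p_\gamma(v)=0$ for all but finitely
many $\gamma\in\Lambda_m$. For these $\gamma$ and all $z\in W$,
\[
 p_\gamma(u_m(z))\le p_\gamma(v)+2\|u_m(z)-v\|_1<1/k,
\]
so $W\cap O_{\gamma,m,k}=\varnothing$.

(2) Let $\hat y(f+h_\gamma g)\ne\hat y(f)$. By Lemma~\ref{lem:dense}
and the continuity of $\hat y$, we may assume that $f$ is a finite
linear combination of products $h_\eta h_{\eta'}$ and that $g$ is a
finite linear combination of functions $h_\eta$. For large $m$ we then
have $\gamma\in\Lambda_m$, $f=f_\xi$ and $f+h_\gamma g=f_{\xi'}$, where
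$\xi,\xi'\in Q_m$ agree outside $\{\gamma\}\times\Lambda_m$. The
function $u_m(y)$ takes different values at $\xi$ and $\xi'$, whereas
$E_\gamma u_m(y)$ does not. These two continuous functions are
therefore distinct, and $p_\gamma(u_m(y))>1/k$ for some $k$.
\end{proof}

\begin{proposition}\label{prop:network}
Let $Y$ be a $b_f$-space. Then $Y$ has a network $(P_s)_{s\in S}$ and a
$\sigma$-locally finite family $(O_s)_{s\in S}$ of open sets such that
$P_s\subseteq O_s$ for every $s\in S$.
\end{proposition}

\begin{proof}
Let $S$ consist of all finite sequences
$s=((\gamma_i,m_i,k_i,I_i))_{i<r}$, where $m_i,k_i\ge1$,
$\gamma_i\in\Lambda_{m_i}$, and $I_i$ is an open interval with rational
endpoints. Define
\begin{align*}
 O_s&=\bigcap_{i<r}O_{\gamma_i,m_i,k_i},\\
 N_s&=\{g\in C(X):g(V_{\gamma_i})\subseteq I_i\text{ for all }i<r\},\\
 P_s&=\{z\in O_s:\hat z(g)>0\text{ for all }g\in N_s\}.
\end{align*}
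The case $r=0$ is allowed, and then $O_s=Y$ and $N_s=C(X)$. There are
countably many choices of $r$ and $((m_i,k_i,I_i))_{i<r}$. For each
choice, the corresponding sets $O_s$ form a locally finite family by
Lemma~\ref{lem:influence}(1). So $(O_s)_{s\in S}$ is $\sigma$-locally
finite.

Let $U\subseteq Y$ be open and let $y\in U$. Since $T$ is onto, there
is $f\in C(X)$ such that $Tf$ equals $1$ at $y$ and vanishes outside
$U$. Choose a compact set $K\subseteq X$ and $\delta>0$ such that
\begin{equation}\label{eq:positive}
 \|g-f\|_K\le\delta\quad\Longrightarrow\quad\hat y(g)>0.
\end{equation}
Take $n$ as in Lemma~\ref{lem:dense}, and enumerate the finite set
\[
 F=\{\gamma\in\Gamma_n(K):y\in D_\gamma\}
\]
as $\{\gamma_i:i<r\}$. By Lemma~\ref{lem:influence}(2), there are
$m_i,k_i$ with $y\in O_{\gamma_i,m_i,k_i}$. Let $I_i$ be an open
interval with rational endpoints, of length at most $\delta$, which
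contains $f(V_{\gamma_i})$. These data define $s\in S$ with $y\in O_s$
and $f\in N_s$. The latter gives $P_s\subseteq U$.

It remains to show that $y\in P_s$. Let $g\in N_s$, and put
\[
 g'=g+\sum_{\gamma\in\Gamma_n(K)\setminus F}h_\gamma\cdot(f-g).
\]
We have $y\notin D_\gamma$ for every $\gamma$ in this finite sum.
Adding the terms one at a time, we get $\hat y(g')=\hat y(g)$. On $K$,
\[
 g'-f=\sum_{\gamma\in F}h_\gamma\cdot(g-f).
\]
For $\gamma\in F$ we have $|g-f|\le\delta$ on $V_\gamma$, so
$\|g'-f\|_K\le\delta$. By \eqref{eq:positive},
$\hat y(g)=\hat y(g')>0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
Let $Y$ be a $k$-space or a $wq$-space. In either case $Y$ is a
$b_f$-space (Lemma~\ref{lem:wq}), so Proposition~\ref{prop:network}
applies and $Y$ is a $\sigma$-space. Let $\mathcal U$ be an open cover
of $Y$. Whenever $P_s$ lies in a member of $\mathcal U$, choose such a
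member $U_s$. The resulting sets $O_s\cap U_s$ cover $Y$ and form a
$\sigma$-locally finite open refinement of $\mathcal U$. Hence $Y$ is
paracompact by Proposition~\ref{prop:known}(2). By
Lemma~\ref{lem:metric}, $Y$ also has a $G_\delta$-diagonal. Moore
spaces and $p$-spaces are $k$-spaces, so the last assertion follows
from Proposition~\ref{prop:known}(4).
\end{proof}

From now on, $T$ is assumed to be \emph{uniformly continuous}. For each
$y\in Y$, fix a compact set $K_y\subseteq X$ and $\delta_y>0$ such that
$|\hat y(f)-\hat y(g)|\le1$ whenever $\|f-g\|_{K_y}\le\delta_y$.
Dividing the segment from $f$ to $g$ into
$\lfloor\delta_y^{-1}\|f-g\|_{K_y}\rfloor+1$ equal parts, we obtain
\begin{equation}\label{eq:coarse}
 |\hat y(f)-\hat y(g)|\le1+\delta_y^{-1}\|f-g\|_{K_y}
 \qquad(f,g\in C(X)).
\end{equation}
Uniform continuity will be used only through this inequality.

\begin{definition}\label{def:G}
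For a finite set $F\subseteq\Gamma$, put
$A_F=\bigcup_{\gamma\in F}\overline{V_\gamma}$ and
\[
 Y_F=\bigl\{y\in Y:\hat y\text{ is bounded on }
       \{g\in C(X):g|_{A_F}=0\}\bigr\},
 \qquad G_F=\Int Y_F.
\]
For $P\subseteq Y$, let $\mathcal M(P)$ be the family of all finite
sets $F\subseteq\Gamma$ which are minimal, under inclusion, with the
property $P\subseteq G_F$.
\end{definition}

The sets $A_F$, $Y_F$ and $G_F$ increase with $F$. If $P\subseteq G_F$,
then some subset of $F$ belongs to $\mathcal M(P)$.

\begin{lemma}\label{lem:control}
Let $F\subseteq\Gamma$ be finite, and let $y\in Y_F$.
\begin{enumerate}
\item For every $r\ge0$, the number
\[
 b(y,F,r)=\sup\{|\hat y(g)|:g\in C(X),\ \|g\|_{A_F}\le r\}
\]
is finite.
\item If $R\subseteq F$ and $K_y\cap A_{F\setminus R}=\varnothing$,
then $y\in Y_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption, $b(y,F,0)$ is finite.

(1) Let $\|g\|_{A_F}\le r$. The function
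$g_0=g-\max\{-r,\min\{g,r\}\}$ vanishes on $A_F$, and $|g-g_0|\le r$
everywhere. By \eqref{eq:coarse},
$|\hat y(g)|\le b(y,F,0)+1+\delta_y^{-1}r$.

(2) Choose $\chi\in C(X)$ which equals $1$ on $K_y$ and $0$ on
$A_{F\setminus R}$. If $g$ vanishes on $A_R$, then $\chi g$ vanishes on
$A_F$ and agrees with $g$ on $K_y$. By \eqref{eq:coarse},
$|\hat y(g)|\le b(y,F,0)+1$.
\end{proof}

\begin{lemma}\label{lem:hump}
Let $Y$ be first countable. For every $y\in Y$ and every $f\in C(X)$,
there is $F\in\mathcal M(\{y\})$ such that $f$ is bounded on $A_F$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of all $\gamma\in\Gamma$ such that $f$ is
bounded on $\overline{V_\gamma}$. The sets $V_\gamma$ with
$\gamma\in\Sigma$ cover $X$, because $f$ is locally bounded. It is
enough to find a finite set $F\subseteq\Sigma$ with $y\in G_F$. Suppose
that there is none, and fix a decreasing base $(U_j)_{j\in\omega}$ of
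open neighbourhoods of $y$.

We construct finite sets $F_j\subseteq\Sigma$, points $y_j\in U_j$ and
functions $g_j\in C(X)$, starting with $F_0=\varnothing$. Assume that
$F_j$ and all $y_i,g_i$ with $i<j$ have been chosen. Since
$y\notin G_{F_j}$, there is $y_j\in U_j\setminus Y_{F_j}$. Thus
$\hat y_j$ is unbounded on the set of functions vanishing on $A_{F_j}$.
By \eqref{eq:coarse}, adding the fixed function $\sum_{i<j}g_i$ to the
argument changes the value of $\hat y_j$ by a bounded amount. We can
therefore choose $g_j$ with
\begin{equation}\label{eq:hump}
 g_j|_{A_{F_j}}=0
 \quad\text{and}\quad
 |\hat y_j(g_0+\dots+g_j)|>j+1.
\end{equation}
The set $L_j=K_{y_0}\cup\dots\cup K_{y_j}$ is compact. Hence there is a
finite set $F_{j+1}\subseteq\Sigma$ such that
\begin{equation}\label{eq:bookkeeping}
 L_j\subseteq A_{F_{j+1}}
 \quad\text{and}\quad
 F_j\cup\{\gamma\in\Sigma\cap\Lambda_j:V_\gamma\cap L_j\ne\varnothing\}
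 \subseteq F_{j+1}.
\end{equation}
This completes the construction.

Let $L$ be the closure of $\bigcup_jL_j$ in $X$. Given $x\in L$, pick
$\gamma\in\Sigma$ with $x\in V_\gamma$. For all large $j$, we have
$\gamma\in\Lambda_j$ and $V_\gamma\cap L_j\ne\varnothing$, and hence
$\gamma\in F_{j+1}$. So all but finitely many of the functions $g_j$
vanish on $V_\gamma$. It follows that $\sum_jg_j|_L$ is a well-defined
continuous function on $L$. By the Tietze theorem, it extends to some
$g\in C(X)$.

If $i>j$, then $K_{y_j}\subseteq A_{F_i}$ by \eqref{eq:bookkeeping}, so
$g_i$ vanishes on $K_{y_j}$. Thus $g=g_0+\dots+g_j$ on $K_{y_j}$. Now
\eqref{eq:coarse} and \eqref{eq:hump} give $|(Tg)(y_j)|>j$ for all $j$.
This is impossible, since $y_j\to y$ and $Tg$ is continuous.
\end{proof}

\begin{lemma}\label{lem:countable}
Let $Y$ be first countable. Then $\mathcal M(P)$ is countable for every
$P\subseteq Y$.
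\end{lemma}

\begin{proof}
Suppose not. By the $\Delta$-system lemma, there are an uncountable
family $\mathcal F\subseteq\mathcal M(P)$ and a finite set $R$,
contained in every $F\in\mathcal F$, such that the sets $F\setminus R$
are non-empty and pairwise disjoint. By minimality,
$P\not\subseteq G_R$. Pick $y\in P\setminus G_R$. Since $y$ lies in the
closure of $Y\setminus Y_R$, there is a sequence of points
$y_j\notin Y_R$ converging to $y$.

The $\sigma$-compact set $\bigcup_jK_{y_j}$ meets $\overline{V_\gamma}$
for only countably many $\gamma\in\Gamma$. Hence there is
$F\in\mathcal F$ such that $A_{F\setminus R}$ misses every $K_{y_j}$.
By Lemma~\ref{lem:control}(2), no $y_j$ belongs to $Y_F$. But
$y\in P\subseteq G_F$, so $Y_F$ is a neighbourhood of $y$. This
contradicts $y_j\to y$.
\end{proof}

A first countable space is a $b_f$-space, so in that case the metric
$\rho$ of Lemma~\ref{lem:metric} is available. Its open balls are
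denoted by $B_\rho(y,\varepsilon)$.

\begin{lemma}\label{lem:local-base}
Let $Y$ be first countable and let $y\in Y$. Write
$\mathcal M(\{y\})=\{F_i:i\in\omega\}$, with repetitions if necessary.
Then the sets
\[
 W_k=B_\rho(y,2^{-k})\cap G_{F_0}\cap\dots\cap G_{F_k}
 \qquad(k\in\omega)
\]
form a base at $y$.
\end{lemma}

\begin{proof}
The enumeration exists by Lemmas~\ref{lem:hump}
and~\ref{lem:countable}, and every $W_k$ is an open neighbourhood of
$y$. Suppose that these sets do not form a base. By regularity, there
are an open neighbourhood $U$ of $y$ and points
$z_k\in W_k\setminus\overline U$ for all $k$. By
Lemma~\ref{lem:control}(1), the numbers
\[
 a_k=\max_{i\le k}b(z_k,F_i,k)
\]
are finite.

The open sets $B_\rho(y,2^{-k})\setminus\overline U$ form a locally
finite sequence. Indeed, $U$ meets none of them, and for $z\ne y$ the
ball $B_\rho(z,\rho(y,z)/2)$ meets only finitely many. By
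Lemma~\ref{lem:large} and the surjectivity of $T$, there is $f\in C(X)$
such that
\begin{equation}\label{eq:too-large}
 \hat z_k(f)>a_k\qquad(k\in\omega).
\end{equation}
By Lemma~\ref{lem:hump}, $f$ is bounded on some $A_{F_i}$. Take
$k\ge i$ with $\|f\|_{A_{F_i}}\le k$. Then
$|\hat z_k(f)|\le b(z_k,F_i,k)\le a_k$, contrary to
\eqref{eq:too-large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Only one implication needs proof. Let $Y$ be a $wq$-space. By
Lemmas~\ref{lem:wq} and~\ref{lem:metric}, $Y$ is a $b_f$-space and
$\rho$ is a continuous metric on it. So the points of $Y$ are
$G_\delta$-sets, and $Y$ is first countable by Lemma~\ref{lem:wq}.

Let $(P_s)_{s\in S}$ and $(O_s)_{s\in S}$ be given by
Proposition~\ref{prop:network}, and put
\[
 \mathcal G=\{O_s\cap G_F:s\in S,\ F\in\mathcal M(P_s)\}.
\]
The family $(O_s)_{s\in S}$ is $\sigma$-locally finite, and each
$\mathcal M(P_s)$ is countable by Lemma~\ref{lem:countable}. Hence
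$\mathcal G$ is a $\sigma$-locally finite family of open sets.

Every set $G_F$ is a union of members of $\mathcal G$. To see this, let
$y\in G_F$. Choose $s$ with $y\in P_s\subseteq G_F$, and then
$F'\in\mathcal M(P_s)$ with $F'\subseteq F$. We have
\[
 y\in P_s\subseteq O_s\cap G_{F'}\subseteq G_F.
\]

Let $\mathcal B$ be a $\sigma$-locally finite base of the metric space
$(Y,\rho)$. Since $\rho$ is continuous, $\mathcal B$ is also a
$\sigma$-locally finite open family in the original topology of $Y$.
The finite intersections of members of $\mathcal B\cup\mathcal G$ again
form a $\sigma$-locally finite open family. By
Lemma~\ref{lem:local-base} and the preceding paragraph, this family is
a base of $Y$. Proposition~\ref{prop:known}(3) shows that $Y$ is
metrizable.
\end{proof}

\begin{corollary}\label{cor:answer}
A first countable space which is $u$-equivalent to a metrizable space
is metrizable. The same holds for $l$-equivalence, so
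Question~\ref{q:Arh} has a positive answer.
\end{corollary}

\begin{proof}
A linear homeomorphism $C_p(X)\to C_p(Y)$ is a uniform homeomorphism.
Compose the given uniform homeomorphism with the identity
$C_k(X)\to C_p(X)$ and use Theorem~\ref{thm:uniform}.
\end{proof}

\section{Two examples}\label{sec:examples}

The first example is the well-known one from the introduction. It shows
that first countability cannot be replaced by the Fr\'echet--Urysohn
property in Corollary~\ref{cor:answer}. Below, $\cong$ denotes linear
homeomorphism.

\begin{example}\label{ex:fan}
Let $X=\omega\times(\omega+1)$, and let $Y$ be the sequential fan,
obtained by identifying all non-isolated points of $X$. The space $Y$
is Fr\'echet--Urysohn and not metrizable. Let $c_0$ be the space of
null sequences with the pointwise topology. Since
$\R\times c_0\cong c_0$, we have
\[
 C_p(X)\cong(\R\times c_0)^\omega\cong\R\times c_0^\omega\cong C_p(Y).
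\]
\end{example}

The second example shows that Corollary~\ref{cor:answer} fails for
$t$-equivalence. It is a direct application of the theorem of
Dobrowolski, Marciszewski and Mogilski \cite{DMM} to a space of the
familiar bow-tie type.

\begin{example}\label{ex:t}
There is a first countable non-metrizable space which is
$t$-equivalent to the compact metrizable space
$2^\omega\oplus(\omega+1)$.
\end{example}

\begin{proof}
Let $D=2^{<\omega}$ and $Y_0=2^\omega\cup D$. For $s\in D$, let $[s]$
be the set of all members of $Y_0$ which extend $s$. These sets and
their complements generate the usual compact metrizable topology of
$Y_0$, in which the points of $D$ are isolated. For $x\in2^\omega$, put
$B_x=\{x|n:n\in\omega\}$. Refine the topology by declaring every $B_x$
closed. The new topology is Hausdorff and has a clopen subbase, so it
is Tychonoff. The sets
\[
 U_n(x)=[x|n]\setminus B_x\qquad(n\in\omega)
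\]
form a base at $x\in2^\omega$. Thus $Y_0$ is first countable, $D$ is
dense in it, and $2^\omega$ keeps its usual topology.

Suppose that $Y_0$ is metrizable. Being separable, it has a countable
base. Hence there are an open set $W$ and an uncountable set
$A\subseteq2^\omega$ such that $x\in W\subseteq Y_0\setminus B_x$ for
all $x\in A$. Take a non-isolated point $x$ of $A$, an integer $n$ with
$U_n(x)\subseteq W$, and a point $x'\in A\cap U_n(x)$ other than $x$.
For large $k$ we have $x'|k\in U_n(x)\subseteq W$, although $W$ misses
$B_{x'}$. So $Y_0$ is not metrizable.

Let $\mathcal I$ be the proper ideal of those subsets of $D$ which are
covered by finitely many branches $B_x$. Every member of $\mathcal I$
is closed in $Y_0$. Conversely, if a subset of $D$ is closed in $Y_0$,
then $2^\omega$ is covered by finitely many sets $U_n(x)$ which miss
it, and so it belongs to $\mathcal I$. Therefore the continuous
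functions on $Y_0$ which vanish on $2^\omega$ are identified, by
restriction to $D$, with the members of
\[
 E=\bigl\{g\in\R^D:\{s:|g(s)|>1/n\}\in\mathcal I
          \text{ for all }n\ge1\bigr\}.
\]
Appending zeros to finite sequences defines a continuous retraction of
$Y_0$ onto $2^\omega$. Consequently,
$C_p(Y_0)\cong C_p(2^\omega)\times E$.

Let $Z=D\cup\{\infty\}$, where the points of $D$ are isolated and the
neighbourhoods of $\infty$ are the complements of the members of
$\mathcal I$. The space $Z$ is countable and non-discrete, and
$C_p(Z)\cong\R\times E$. We have $E=\bigcap_n\bigcup_kE_{n,k}$, where
$E_{n,k}$ consists of those $g\in\R^D$ for which $\{s:|g(s)|>1/n\}$ is
covered by $k$ branches. Each $E_{n,k}$ is closed, being the projection
of a closed subset of $\R^D\times(2^\omega)^k$ along a compact factor.
Thus $C_p(Z)$ is an absolute $F_{\sigma\delta}$-set. So is
$C_p(\omega+1)$, and the two spaces are homeomorphic by
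Proposition~\ref{prop:known}(5).

Finally, let $Y$ be $Y_0$ with one more isolated point. Then $Y$ is
first countable and not metrizable, and
\[
 C_p(Y)\cong C_p(2^\omega)\times E\times\R
       \cong C_p(2^\omega)\times C_p(Z).
\]
The last space is homeomorphic to
$C_p(2^\omega)\times C_p(\omega+1)\cong C_p(2^\omega\oplus(\omega+1))$.
\end{proof}

\end{document}
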